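\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\be}{\bar e}
\newcommand{\bv}{\bar v}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[Existence theory for the nonholonomic Hamilton-Jacobi equation]
{An Existence Theory for the Hamilton-Jacobi Equation of Nonholonomic
Mechanical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the nonholonomic systems whose Hamilton-Jacobi equation
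has local complete solutions for every potential, when potentials and
solutions are invariant under a free and proper, possibly trivial, group
action. Without symmetry, the constraint distribution must be integrable
or of rank at most two. A mechanical \v{C}aplygin system with three or
more degrees of freedom must be locally $\phi$-simple. In these two
cases, wherever the condition fails, a generic potential admits no local
solution at all, even among bounded weak solutions of bounded variation
with no symmetry.
\end{abstract}

\maketitle

\section{Introduction}

For a hamiltonian $H:T^*Q\longrightarrow\R$, the Hamilton-Jacobi method
replaces the equations of motion by the equation
\begin{equation}\label{hj}
H\Big(q^A,\frac{\partial W}{\partial q^A}\Big)=\text{constant}.
\end{equation}
The method rests on two facts. The graph of $dW$ is a union of
trajectories. Moreover, near any state with nonzero velocity, such graphs
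foliate the phase space, so that no motion is missed.

The first fact was extended to nonholonomic mechanics by Iglesias-Ponte,
de Le\'on and Mart\'{\i}n de Diego \cite[Theorem 4.1]{ILM}. Let
$D\subset TQ$ be the constraint distribution, $\bar M\subset T^*Q$ its
image under the Legendre transformation, and $\mathcal I(D^0)$ the
algebraic ideal generated by its annihilator. Consider the following
conditions on a 1-form $\gamma$:
\begin{equation}\label{nhhj}
\gamma(Q)\subset\bar M,\qquad d\gamma\in\mathcal I(D^0),\qquad
d(H\circ\gamma)\in D^0 .
\end{equation}
They proved that, given the first two, the third is equivalent to the
invariance of the graph of $\gamma$ under the nonholonomic flow. We call
(\ref{nhhj}) the \textbf{nonholonomic Hamilton-Jacobi equation}. The
theorem was refined for bracket-generating constraints in \cite{OB} and
carried over to almost Poisson structures in \cite{LMM,LMV} (see also
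\cite{LLLM}). Complete solutions were studied in \cite{CGMMMR}.

Much less is known about the second fact. If $D$ has rank $k$, then
(\ref{nhhj}) consists of $k(k+1)/2$ equations for $k$ unknown functions.
It has been solved in a number of examples \cite{ILM,OB,LMM}. The closest
general result is due to Ohsawa, Fernandez, Bloch and Zenkov \cite{OFBZ}.
They obtain solutions for \v{C}aplygin systems which satisfy a sufficient
condition for Hamiltonization, after one or two reductions. One may also
drop the condition on $d\gamma$ and ask only for an invariant graph
\cite{CGMMMR}. That problem is locally solvable at states with nonzero
velocity \cite{GP}, but it no longer reduces to a condition on the
energy. We know of no earlier necessary and sufficient condition for
(\ref{nhhj}) itself.

In this paper we obtain one. We fix the constraints, a lagrangian $L$ and
a symmetry group $G$, possibly trivial, and consider the lagrangians
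$L-V$, with $V$ an invariant potential. Let $r$ be the rank of the
projection of $D$ to $Q/G$. Theorem \ref{main} shows that invariant
complete solutions exist for every $V$ in two situations:
\begin{itemize}
\item the reduced nonholonomic bracket has rank $2r$, and its Jacobiator
is the exterior product of its bivector with a vertical vector;
\item $r=2$, and the reduced bracket has $k-2$ fibrewise independent
Casimir functions.
\end{itemize}
It also shows that for generic $V$ there are no others: the domain of
any such complete solution lies in the closure of the open set where one
of the two conditions holds.

If $r=k\geq 3$, the obstruction applies to each single solution, even if
it is not invariant and has jump discontinuities (Theorem \ref{single}).
Thus, if $D$ is nowhere integrable and $k\geq3$, then for a generic
potential on $Q$ the equation (\ref{nhhj}) has no solution on any open
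set. For $k\leq 2$, in contrast, it captures every motion with nonzero
velocity. For \v{C}aplygin systems we deduce a converse to the first
result of \cite{OFBZ} (Theorem \ref{chap}). The proofs use an extension
of the theorem of \cite{ILM} to solutions of bounded variation (Theorem
\ref{bv}).

\section{Preliminaries}

\subsection{Nonholonomic mechanical systems}

Let $Q$ be an $n$-manifold and $D\subset TQ$ a distribution of rank $k$.
Manifolds are second countable and all data are smooth. The lagrangian
$L:TQ\longrightarrow\R$ is assumed to be superlinear, with positive
definite Hessian, on each fibre. This includes the \textbf{mechanical}
lagrangians, given by a Riemannian kinetic energy minus a potential.
Restriction of covectors to $D$ then identifies $\bar M=FL(D)$ with
$D^*$.

A local basis $e_1,\dots,e_k$ of $D$ gives coordinates $(q,\alpha)$ on
$\bar M$, where $\alpha_a=\langle p,e_a\rangle$ for $p\in\bar M$. Upper
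indices on a function of $(q,\alpha)$ denote derivatives with respect to
the $\alpha_a$. Vector fields on $Q$ act on such functions with $\alpha$
fixed. For a potential $V$, put
\[
h=H|_{\bar M},\qquad h_V=h+V,\qquad v^a=\frac{\partial h}{\partial\alpha_a},
\qquad B_{ab}(q,\alpha)=\langle p,[e_a,e_b]\rangle .
\]
The matrix $(h^{ab})$ is positive definite. Passing from $L$ to $L-V$
does not change $\bar M$, $v^a$ or $B_{ab}$. Contracting the
Lagrange-d'Alembert equations of $L-V$ with $e_b$, we get
\begin{equation}\label{motion}
\dot q=v:=v^ae_a,\qquad \dot\alpha_b=F_b:=-e_b(h_V)+v^aB_{ab}.
\end{equation}
We denote this vector field by $X_V$ and its local flow by $\Phi_t$.

A 2-form belongs to $\mathcal I(D^0)$ if and only if it vanishes on
$D\times D$. So, for a section $\gamma(q)=(q,\alpha(q))$ with energy
$\cE=h_V\circ\gamma$, the equation (\ref{nhhj}) for $L-V$ reads
\begin{equation}\label{local}
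e_a(\alpha_b)-e_b(\alpha_a)=B_{ab}\circ\gamma,\qquad e_a(\cE)=0 .
\end{equation}

\subsection{Symmetries and the reduced bracket}

Let a Lie group $G$ act freely and properly on $Q$, preserving $L$ and
$D$. Let $\rho:Q\longrightarrow N=Q/G$ be the projection. We assume that
$\bar D=T\rho(D)$ has constant rank $r\geq1$. From now on
$V\in C^\infty(N)$.

We take the $e_a$ invariant and write $\be_a=T\rho(e_a)$ and
$\bv=v^a\be_a$. The indices $i,j,l$ run from $1$ to $r$, and $s,s'$ from
$r+1$ to $k$. We choose the basis so that $\be_s=0$, and we fix 1-forms
$\epsilon^i$ on $N$ with $\epsilon^i(\be_j)=\delta^i_j$.

The reduced phase space $\pi:P=\bar M/G\longrightarrow N$ has
coordinates $(x,\alpha)$, and $h$, $B_{ab}$ are functions on it. It
carries the reduced nonholonomic bracket (see \cite{SM,LMM})
\begin{equation}\label{bracket}
\{f,g\}=0,\qquad \{f,\alpha_a\}=\be_a(f),\qquad
\{\alpha_a,\alpha_b\}=-B_{ab}\qquad (f,g\in C^\infty(N)).
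\end{equation}
Let $\Lambda$ be its bivector. Writing $\cyc$ for the cyclic sum over
$a,b,c$, define
\begin{gather*}
W_{ab}=[e_a,e_b]-B^d_{ab}e_d,\qquad
T_{ab}=T\rho(W_{ab})=[\be_a,\be_b]-B^d_{ab}\be_d,\\
J_{abc}=\cyc\big(\be_c(B_{ab})+B^d_{ab}B_{cd}\big).
\end{gather*}
The Jacobiator $\{\{f_1,f_2\},f_3\}+\text{cyclic}$ is a 3-vector
$\mathrm{Jac}$ (see \cite{Ba} for its geometry). By (\ref{bracket}), for
$\xi\in T^*N$,
\begin{equation}\label{jac}
\mathrm{Jac}(d\alpha_a,d\alpha_b,\xi)=-\xi(T_{ab}),\qquad
\mathrm{Jac}(d\alpha_a,d\alpha_b,d\alpha_c)=-J_{abc},
\end{equation}
and $\mathrm{Jac}$ vanishes when two of its arguments lie in $T^*N$.

\begin{definition}
A point $z\in P$ is a \textbf{Jacobi point} if $\Lambda_z$ has rank $2r$
and $\mathrm{Jac}_z=E\wedge\Lambda_z$ for some $E\in\ker T_z\pi$.
\end{definition}

Up to normalization, the last equation is the first axiom of a Jacobi
manifold \cite{Li}. To write the definition in coordinates, put
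$\theta_a=\epsilon^1(T_{a1})$ for $a\neq1$. Put
$\theta_1=\epsilon^2(T_{12})$ if $r\geq2$, and $\theta_1=0$ if $r=1$.
Finally, put
\[
\Psi_{abc}=\Big(\cyc\theta_aB_{bc}\Big)-J_{abc}.
\]
Then $z$ is a Jacobi point if and only if, at $z$,
\begin{equation}\label{jacobi}
B_{ss'}=0,\qquad T_{ab}=\theta_a\be_b-\theta_b\be_a,\qquad \Psi_{abc}=0 .
\end{equation}
Indeed, $\Lambda$ is nondegenerate on the span of the $\epsilon^i$ and
$d\alpha_i$. The $\Lambda$-orthogonal of this span is generated by
$\bar D^0\subset\ker\Lambda$ and by the covectors
$d\alpha_s-B_{is}\epsilon^i$, on which $\Lambda$ has matrix $(-B_{ss'})$.
So the rank is $2r$ exactly when $B_{ss'}=0$. The other two conditions
follow from (\ref{jac}), with $E=\theta_a\,\partial/\partial\alpha_a$.
This choice of $E$ is forced, except for $\theta_1$ when $r=1$, and in
that case $\theta_1$ plays no role.

The following is an elementary case of de Rham's division lemma.

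\begin{lemma}\label{division}
Suppose that at $z=(x,\alpha)$, for all $a,b,c$,
\begin{equation}\label{first}
\cyc K(T_{ab},\be_c)=0\quad\text{for every symmetric bilinear form $K$ on }T_xN .
\end{equation}
Then $T_{ab}=\theta_a\be_b-\theta_b\be_a$ at $z$. The only exception is
$\{a,b\}=\{1,2\}$ when $r=2$ and $[\be_1,\be_2](x)\notin\bar D$.
\end{lemma}

\begin{proof}
Take $K=\xi\otimes\xi$, and regard $t_{ab}=\xi(T_{ab})$ and
$\xi_a=\xi(\be_a)$ as linear functions of $\xi$. The $\xi_i$ are
independent, $\xi_s=0$, and $\cyc t_{ab}\xi_c=0$.

The triple $(s,s',1)$ gives $t_{ss'}=0$. If $r\geq2$, the triples
$(s,i,j)$ give $t_{si}\xi_j=t_{sj}\xi_i$, whence $t_{si}=\theta_s\xi_i$.
If $r=1$, the same holds because $T_{s1}=-B^1_{s1}\be_1$.

If $r=2$ and $T_{12}\in\bar D$, the formula for $T_{12}$ is the
definition of $\theta_1$ and $\theta_2$. If $r\geq3$, take distinct
$i,j,l$. Then $t_{ij}\xi_l$ vanishes where $\xi_i=\xi_j=0$, so
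$t_{ij}=c_{ij}\xi_j-c_{ji}\xi_i$ for some constants (no summation). The
coefficient of $\xi_j\xi_l$ in the cyclic sum is $c_{ij}-c_{il}$. Hence
$c_{ij}$ does not depend on $j$, and it equals $\theta_i$.
\end{proof}

\subsection{\v{C}aplygin systems}\label{chapsec}

The system is of \v{C}aplygin type when $r=k=\dim N$, that is, when $D$
is a principal connection. We then take for $e_a$ the horizontal lift of
$\partial/\partial x^a$.

For any mechanical $L$, the function $B_{ab}$ is linear in $\alpha$, and
$W_{ab}$ is the component of $[e_a,e_b]$ orthogonal to $D$. In the
\v{C}aplygin case, $-T$ is therefore the gyroscopic tensor of
Garc\'{\i}a-Naranjo and Marrero \cite{GM}. They call the system
\textbf{$\phi$-simple} if
\[
T(Y,Z)=Y(\phi)Z-Z(\phi)Y
\]
for a function $\phi$ on $N$. They prove that this happens exactly when
$e^\phi$ times the reduced almost symplectic form is closed. This is the
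sufficient condition for Hamiltonization used in \cite{OFBZ}.

Suppose that $T_{ab}=\theta_a\be_b-\theta_b\be_a$ on an open subset of
$N$, and put $\theta=\theta_adx^a$. There
$B_{ab}=\theta_b\alpha_a-\theta_a\alpha_b$, so that
$\cyc\theta_aB_{bc}=\cyc B^d_{ab}B_{cd}=0$ and
\begin{equation}\label{psichap}
\Psi_{abc}=\cyc(d\theta)_{ab}\,\alpha_c .
\end{equation}
In particular, if the system is locally $\phi$-simple, every point of
$P$ is a Jacobi point.

\begin{example}[A ball rolling on a plane]\label{ball}
Consider a ball of mass $m$ and radius $R$ which rolls without sliding on
a plane with unit normal $\mathbf n$. Its centre of mass is at its
centre, and its inertia tensor is arbitrary. Here $Q=SO(3)\times\R^2$,
and $D$ is spanned by the vector fields
\[
e(\omega)_{(A,y)}=(\hat\omega A,\;R\,\omega\times\mathbf n),\qquad\omega\in\R^3 .
\]
This is a \v{C}aplygin system for $G=\R^2$. For $w=\omega\times\omega'$
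we have $[e(\omega),e(\omega')]=-e(w)+(0,R\,w\times\mathbf n)$. Let
$\mathbb M$ be the positive definite matrix of the kinetic metric on $D$,
and let $w_\perp=w-\langle w,\mathbf n\rangle\mathbf n$. The orthogonal
projection of $(0,R\,w\times\mathbf n)$ onto $D$ is
$e(mR^2\mathbb M^{-1}w_\perp)$. Hence
$T(\omega,\omega')=-mR^2\mathbb M^{-1}w_\perp$. For $K=\xi\otimes\xi$ and
$(a,b,c)=(1,2,3)$, the sum in (\ref{first}) equals
\[
-mR^2\langle\xi,\mathbb M^{-1}\xi_\perp\rangle .
\]
This is negative for $0\neq\xi\perp\mathbf n$, so (\ref{first}) fails at
every point.
\end{example}

\section{Hamilton-Jacobi theory for weak solutions}

Already for (\ref{hj}), the natural global solutions are only
semiconcave, so that $dW$ has bounded variation and may jump. We work
with the same regularity.

\begin{definition}
A \textbf{weak solution} for $L-V$ is a section $\gamma$ of $\bar M$ over
a nonempty open set $U\subset Q$ whose components $\alpha_a$ are locally
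bounded, locally of bounded variation, and satisfy (\ref{local}) in the
sense of distributions. No invariance under $G$ is required.
\end{definition}

Every $C^1$ or Lipschitz solution is a weak solution. Our arguments are
local, so we take $U$ inside a chart, and $|A|$ denotes Lebesgue measure.
We use three standard facts about a bounded map $\alpha$ of bounded
variation.
\begin{enumerate}
\item[(a)] Its derivative is the sum of three mutually singular parts
\cite[Section 3.9]{AFP}. These are an absolutely continuous part, whose
density we write $u_a(q)\in T_q^*Q$, a Cantor part, and a jump part. The
last one has density $(\alpha^+-\alpha^-)\otimes\nu$ with respect to the
$(n-1)$-dimensional measure on the jump set, $\nu$ being the unit
conormal.
\item[(b)] If $f$ is smooth, then $f(q,\alpha(q))$ has locally bounded
variation. The first two parts of its derivative obey the usual chain
rule, with $\alpha$ replaced by its approximate limit. The third has
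density $(f(q,\alpha^+)-f(q,\alpha^-))\nu$ \cite[Theorem 3.96]{AFP}.
\item[(c)] Outside a set of arbitrarily small measure, $\alpha$ and $u$
coincide with a $C^1$ map and its derivative \cite[Section 6.6]{EG}.
\end{enumerate}

The absolutely continuous parts of (\ref{local}) give, almost everywhere,
\begin{equation}\label{ae}
u_b(e_a)-u_a(e_b)=B_{ab},\qquad v^au_b(e_a)=F_b .
\end{equation}
The second identity follows from the first and from
$e_b(h_V)+v^au_a(e_b)=0$.

The graph of a smooth solution is invariant \cite{ILM}. Here is the
corresponding statement for weak solutions.

\begin{theorem}\label{bv}
Let $\gamma$ be a weak solution on $U$, and let $\mu$ be the image of
Lebesgue measure under $\gamma$. For each compact set
$\mathcal K\subset U\times\R^k$ there are $C,t_0>0$ such that
\begin{equation}\label{tv}
|\mu(\Phi_t^{-1}(S))-\mu(S)|\leq C|t|
\end{equation}
for all Borel sets $S\subset\mathcal K$ and $|t|\leq t_0$. In particular,
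for compact $A\subset U$,
\[
|\{q\in A:\Phi_t(\gamma(q))\notin\gamma(U)\}|=O(|t|).
\]
\end{theorem}

\begin{proof}
We first show that, for smooth $\psi$ supported in a fixed compact subset
of $U\times\R^k$,
\begin{equation}\label{flux}
\Big|\int X_V(\psi)\,d\mu\Big|\leq C\sup|\psi| .
\end{equation}
The vector field $(\psi v)\circ\gamma$ on $U$ has bounded variation and
compact support. So its divergence is a measure with integral zero. We
examine its three parts.

By (\ref{ae}), the absolutely continuous part has density
\[
X_V(\psi)+\psi\big(\operatorname{div}_q(v^ae_a)+h^{ab}u_b(e_a)\big),
\]
and the factor multiplying $\psi$ is locally integrable.

Let $m_{ab}$ be the Cantor part of $e_a(\alpha_b)$. By (\ref{local}),
$m_{ab}=m_{ba}$ and $v^bm_{ab}=0$. Hence the Cantor part of the
divergence is $(\psi^bv^a+\psi h^{ab})m_{ab}=\psi h^{ab}m_{ab}$. Its mass
is at most $C\sup|\psi|$.

On the jump set put $\nu_a=\nu(e_a)$. The jump part has density
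\[
\big((\psi v^a)(q,\alpha^+)-(\psi v^a)(q,\alpha^-)\big)\nu_a ,
\]
which vanishes where all the $\nu_a$ do. Elsewhere, (\ref{local}) says
that $\alpha^+-\alpha^-$ is a nonzero multiple of $(\nu_a)$ and that
$h(q,\alpha^+)=h(q,\alpha^-)$. By Rolle's theorem, $v^a\nu_a$ vanishes at
some point of the segment from $\alpha^-$ to $\alpha^+$. Therefore
$|v^a(q,\alpha^\pm)\nu_a|\leq C|\alpha^+-\alpha^-|$, and the right-hand
side is locally integrable on the jump set. This proves (\ref{flux}).

Now take $\psi$ supported in a fixed compact neighbourhood of
$\mathcal K$. Apply (\ref{flux}) to $\psi\circ\Phi_t$ and integrate in
$t$. We find that $(\Phi_t)_*\mu-\mu$ has total variation at most $C|t|$
near $\mathcal K$, which gives (\ref{tv}). For the last assertion, let
$\mathcal K$ be a neighbourhood of the closure of $\gamma(A)$ and take
$S=\mathcal K\setminus\gamma(U)$.
\end{proof}

The rate is optimal, as the solution $\gamma=-\operatorname{sign}(q)\,dq$
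for a free particle on the line shows.

Let $\cJ$ be the space of 1-jets $(q,\alpha,u)$ of sections of $\bar M$.
It has dimension $\ell=n+k+nk$. For a weak solution,
$j\gamma(q)=(q,\alpha(q),u(q))$ is defined almost everywhere. The flow
$\Phi_t$ acts on the tangent spaces of graphs, and so induces a local
flow $\Phi^1_t$ on $\cJ$. Let $Y_V$ be its generator. For a vector field
$Z$ on $Q$, put $\cD_Z=Z+u_a(Z)\,\partial/\partial\alpha_a$. Linearizing
(\ref{motion}), we obtain
\begin{equation}\label{prol}
Y_V\big(u_b(Z)\big)=\cD_ZF_b-(\cD_Zv^a)\,u_b(e_a)+v^au_b([e_a,Z]).
\end{equation}

\begin{lemma}\label{propagation}
Let $\gamma$ be a weak solution for $L-V$, and let $f$ be a smooth
function on $\cJ$. If $f\circ j\gamma=0$ almost everywhere on a
measurable set $A$, then so does $(Y_Vf)\circ j\gamma$ vanish almost
everywhere on $A$.
\end{lemma}

\begin{proof}
By (c) and inner regularity, we may assume that $A$ is a compact subset
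of a small ball. We may also assume that $j\gamma=j\tilde\gamma$ and
$f\circ j\tilde\gamma=0$ at all points of $A$, for some $C^1$ section
$\tilde\gamma$. Put
\[
A_t=\{q\in A:\Phi_t(\gamma(q))\in\gamma(A)\},\qquad
S_t=\Phi_t(\gamma(A))\setminus\gamma(A).
\]
The sets $S_t$ are disjoint from the compact set $\gamma(A)$ and lie in
shrinking neighbourhoods of it. So $\mu(S_t)\to0$ as $t\to0$. By
(\ref{tv}),
\[
|A\setminus A_t|\leq\mu(\Phi_t^{-1}(S_t))\longrightarrow0 .
\]

For small $t$ we can write
$\Phi_t\circ\tilde\gamma=\tilde\gamma_t\circ\varphi_t$ near $A$, where
$\varphi_t$ is a $C^1$ diffeomorphism and $\tilde\gamma_t$ is a $C^1$
section. The sections $\tilde\gamma_t$ and $\tilde\gamma$ agree on
$\varphi_t(A_t)\subset A$. Hence their derivatives agree almost
everywhere on this set. For almost every $q\in A_t$ we thus have
\[
f\big(\Phi_t^1(j\gamma(q))\big)=f\big(j\tilde\gamma_t(\varphi_t(q))\big)
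=f\big(j\tilde\gamma(\varphi_t(q))\big)=0 .
\]
Almost every $q\in A$ belongs to $A_{1/m}$ for infinitely many integers
$m$. So, for almost every $q\in A$, the smooth function
$t\mapsto f(\Phi^1_t(j\gamma(q)))$ has zeros accumulating at $0$. Its
derivative at $0$ therefore vanishes.
\end{proof}

The equation (\ref{local}) also has a compatibility condition of first
order.

\begin{lemma}\label{bianchi}
Every weak solution satisfies, almost everywhere,
\begin{equation}\label{theta}
\Theta_{abc}:=\Big(\cyc u_c(W_{ab})\Big)-J_{abc}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply $e_c$ to the first equation of (\ref{local}) and sum cyclically.
This gives the equality of measures
$\cyc[e_a,e_b](\alpha_c)=\cyc e_c(B_{ab}\circ\gamma)$. Take absolutely
continuous parts and substitute $u_d(e_c)=u_c(e_d)+B_{cd}$.
\end{proof}

Suppose that $T_{ab}=\theta_a\be_b-\theta_b\be_a$ at some point, for all
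$a,b$. Then the vectors $R_{ab}=W_{ab}-\theta_ae_b+\theta_be_a$ lie in
$\ker T\rho$, and the first equation of (\ref{ae}) gives
\begin{equation}\label{split}
\Theta_{abc}=\Big(\cyc u_c(R_{ab})\Big)+\Psi_{abc}.
\end{equation}

\subsection{An interlude: generic potentials}

Put $\kappa=\ell+2$, and let $J^\kappa N\longrightarrow N$ be the bundle
of $\kappa$-jets of functions.

\begin{definition}
A subset of $C^\infty(N)$ is \textbf{thin} if there is a smooth map
$\Sigma\longrightarrow J^\kappa N$ whose image meets $j^\kappa V(N)$ for
every $V$ in the subset. Here $\Sigma$ must be a countable disjoint union
of manifolds of dimension less than $\dim J^\kappa N-\dim N$. A statement
holds for \textbf{generic} $V$ if it holds outside a thin set.
\end{definition}

Countable unions of thin sets are thin, so we may continue to work in a
chart. The usual transversality argument shows that thin sets are small
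in two senses.

\begin{lemma}\label{thin}
Embed $N$ in a Euclidean space and fix a thin set. For every
$V_0\in C^\infty(N)$ and Lebesgue-almost every polynomial $p$ of degree
at most $\kappa$, the potential $V_0+p$ lies outside the set. The set is
also meagre in the Fr\'echet space $C^\infty(N)$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of these polynomials. The map
$(x,p)\mapsto j^\kappa(V_0+p)(x)$ is a submersion from
$N\times\mathcal P$ to $J^\kappa N$. Its fibre product with $\Sigma$ has
dimension less than $\dim\mathcal P$, so it projects onto a null subset
of $\mathcal P$.

For the second claim, cover $\Sigma$ by countably many compact sets. Each
one determines a closed set of potentials, and this set has empty
interior by the first claim.
\end{proof}

For a symmetric bilinear form $K$ on $T_{\rho(q)}N$ and a function $f$ on
$\cJ$, put
\[
\delta_Kf(q,\alpha,u)=\frac{d}{dt}\Big|_{t=0}
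f\big(q,\alpha,u_b+tK(\be_b,T\rho(\cdot))\big).
\]
The next proof counts conditions along a trajectory, in the spirit of the
genericity theorems of control theory (see, for instance, \cite{CJT}).

\begin{proposition}\label{generic}
Let $f$ be a smooth function on $\cJ$ which does not depend on $V$. For
generic $V$, every weak solution $\gamma$ for $L-V$ has the following
property. At almost every point where $f\circ j\gamma=0$ and $\bv\neq0$,
we have $(\delta_Kf)\circ j\gamma=0$ for all $K$.
\end{proposition}

\begin{proof}
Let $\cJ'\subset\cJ$ be the open set where $\bv\neq0$ and
$\delta_Kf\neq0$ for some $K$. By (\ref{motion}) and (\ref{prol}), $Y_V$
depends on the 2-jet of $V$. The second derivatives enter only through
the term $-Z(e_b(V))$ of $\cD_ZF_b$. In coordinates on $N$, induction on
$m\geq1$ gives
\[
Y_V^mf(\zeta)=-\delta_{K_m}f(\zeta)+g_m(\zeta,j^mV(x)),\qquad
K_m=\partial^{m+1}V(x)(\bv,\dots,\bv,\cdot,\cdot).
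\]
Here $x\in N$ is the base point of $\zeta$, the function $g_m$ is smooth,
and $\partial^{m+1}V$ is the symmetric tensor of derivatives of order
$m+1$.

If $\bv\neq0$, the linear map $\partial^{m+1}V(x)\mapsto K_m$ is onto the
symmetric bilinear forms. So on $\cJ'\times_NJ^\kappa N$ the equations
\[
Y^m_Vf=0,\qquad 1\leq m\leq\ell+1,
\]
form a triangular system with independent differentials. Their solution
set $\Sigma$ is empty or a manifold of dimension
$\dim J^\kappa N-\dim N-1$. It therefore defines a thin set.

Let $V$ lie outside this set. By Lemma \ref{propagation}, all the
functions $(Y_V^mf)\circ j\gamma$ vanish at almost every zero $q$ of
$f\circ j\gamma$. For such $q$ we cannot have $j\gamma(q)\in\cJ'$, since
then $(j\gamma(q),j^\kappa V(\rho(q)))$ would belong to $\Sigma$.
\end{proof}

Since $\delta_K\Theta_{abc}=\cyc K(T_{ab},\be_c)$, we get a first
obstruction.

\begin{corollary}\label{obstruction}
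For generic $V$, every weak solution satisfies (\ref{first}) at almost
every point where $\bv\neq0$.
\end{corollary}

For a function $\chi(x,\alpha)$ we shall write
$\chi^\bullet=v^a\cD_{e_a}\chi$. This function on $\cJ$ does not involve
$V$. By (\ref{ae}), it equals $Y_V\chi$ almost everywhere along a weak
solution. Moreover,
\begin{equation}\label{bullet}
\delta_K\chi^\bullet=K(\bv,\chi^b\be_b).
\end{equation}

\section{Existence of solutions for nonholonomic mechanical systems}

Invariant solutions can be regarded as local sections of
$\pi:P\longrightarrow N$. A \textbf{complete solution} is a $k$-parameter
family $\gamma_\lambda$ of smooth invariant solutions such that
$(x,\lambda)\mapsto\gamma_\lambda(x)$ is a diffeomorphism onto an open
subset of $P$, called its domain. If $G$ is trivial, invariance is no
restriction.

Let $P_0\subset P$ be the open set of points with $\bv\neq0$ which have a
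neighbourhood where one of the following holds:
\begin{enumerate}
\item[(J)] every point is a Jacobi point;
\item[(C)] $r=2$, and the bracket has $k-2$ Casimir functions whose
differentials are independent along the fibres of $\pi$.
\end{enumerate}
This set does not depend on $V$. If $k\leq2$, it contains every point
with $\bv\neq0$, because (C) is vacuous for $r=2$ and (\ref{jacobi}) is
automatic for $r=1$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For every $V\in C^\infty(N)$, each point of $P_0$ lies in the
domain of a complete solution for $L-V$.
\item[(ii)] For generic $V\in C^\infty(N)$, the domain of every complete
solution for $L-V$ is contained in the closure of $P_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $z=(x,\alpha)\in P_0$. The conormal space to the graph of a
section with derivatives $u_a\in T^*_xN$ is spanned by the covectors
$\eta_a=d\alpha_a-u_a$. They satisfy
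\begin{equation}\label{conormal}
\Lambda(\eta_a,\eta_b)=u_b(\be_a)-u_a(\be_b)-B_{ab}.
\end{equation}
It is thus enough to find functions $f_1=h_V,f_2,\dots,f_k$ near $z$
which commute and are independent along the fibre. Their level sets are
then graphs of solutions of (\ref{local}). Write $\Xi_f=\{\cdot,f\}$, and
note that $T\pi(\Xi_f)=f^a\be_a$.

Assume (C), and let $f_3,\dots,f_k$ be the Casimir functions. Their fibre
derivatives $f^ae_a$ span $D\cap\ker T\rho$. This space does not contain
the fibre derivative $v$ of $h_V$. Since $\Xi_{h_V}(z)$ is not vertical,
$\Xi_{h_V}$ has a local first integral $f_2$ with any prescribed fibre
derivative at $z$. We choose this derivative so as to complete a basis.

Assume (J). We adapt the classical construction of functions in
involution (see \cite{LM}). Call $(u_a)\in(T_x^*N)^k$ an
\textbf{admissible jet} at $z$ if
\begin{equation}\label{admissible}
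u_b(\be_a)-u_a(\be_b)=B_{ab},\qquad v^au_a=-d_xh_V,
\end{equation}
where $d_x$ is taken with $\alpha$ fixed. Admissible jets exist. Indeed,
since $B_{ss'}=0$, the first equation is solved by
$u_j=\frac12B_{ij}\epsilon^i$ and $u_s=B_{is}\epsilon^i$. Adding
$K(\be_a,\cdot)$ to $u_a$, with $K$ symmetric, preserves this equation.
It changes $v^au_a$ by $K(\bv,\cdot)$, which is an arbitrary covector.

Fix an admissible jet. By (\ref{conormal}), the span of the $\eta_a$ is
$\Lambda$-isotropic. It contains $dh_V(z)=v^a\eta_a$. As $\bv\neq0$, it
has a basis $\beta_1=dh_V(z),\beta_2,\dots,\beta_k$ such that the vectors
$\Lambda(\cdot,\beta_i)$, $i\leq r$, project onto a basis of $\bar D_x$.

If $\{f,g\}=0$, the identity $\mathrm{Jac}=E\wedge\Lambda$ gives
\[
[\Xi_f,\Xi_g]=E(f)\,\Xi_g-E(g)\,\Xi_f .
\]
Suppose that $f_1,\dots,f_j$ commute and that $df_i(z)=\beta_i$, where
$j\leq r$. Then $\Xi_{f_1},\dots,\Xi_{f_j}$ span an involutive
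distribution of rank $j$ near $z$. At $z$, this distribution is
annihilated by every $\beta_a$. By the Frobenius theorem, each $\beta_a$
is the differential at $z$ of one of its first integrals. For $j<r$ we
choose $f_{j+1}$ in this way. For $j=r$ we choose all of
$f_{r+1},\dots,f_k$.

Since $\Lambda$ has rank $2r$, a count of dimensions shows that the
annihilator of the last distribution is
$\operatorname{span}(df_1,\dots,df_r)\oplus\ker\Lambda$. This space is
isotropic, so all the $f_a$ commute. They are independent along the fibre
because the $\eta_a$ are. Observe that the solution through $z$ has the
prescribed admissible jet.

\smallskip
(ii) Consider a complete solution for a generic $V$. Its members are
smooth and cover the domain. So the almost everywhere conclusions of
Section 3 hold, by continuity, at all points of the domain with
$\bv\neq0$. Invariance means that the $u_a$ vanish on $\ker T\rho$. Hence
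(\ref{ae}) gives
\begin{equation}\label{inv}
B_{ss'}=0,\qquad u_s(e_a)=B_{as}.
\end{equation}
By Corollary \ref{obstruction}, Lemma \ref{division} applies wherever
$\bv\neq0$. The points $z$ of the domain with $\bv\neq0$ which fall under
one of the next two cases are dense in it. We show that they belong to
$P_0$.

\textit{Case 1: $r\neq2$, or $\bar D$ is involutive near $\pi(z)$.} Then
$T_{ab}=\theta_a\be_b-\theta_b\be_a$ near $z$. Since $u_c(R_{ab})=0$,
equations (\ref{theta}) and (\ref{split}) give $\Psi_{abc}=0$. So (J)
holds.

\textit{Case 2: $r=2$ and $[\be_1,\be_2]\notin\bar D$ at $\pi(z)$.} Put
$Z=[e_1,e_2]$ and $\bar Z=[\be_1,\be_2]$. Near $z$ we have
$T_{sa}=\theta_s\be_a$ for all $a$. By (\ref{ae}) and (\ref{inv}), the
equation $\Theta_{12s}=0$ becomes
\[
u_s(Z)+\chi_s=0,\qquad \chi_s=\theta_sB_{12}-B^d_{12}B_{ds}-J_{12s}.
\]
We differentiate it by means of Lemma \ref{propagation}. As
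$F_s=v^aB_{as}$ and $u_s(e_a)=B_{as}$, the terms of (\ref{prol}) that
contain $\cD_Zv^a$ cancel. Thus the function
\[
f=v^a\cD_ZB_{as}+v^au_s([e_a,Z])+\chi_s^\bullet ,
\]
which does not involve $V$, vanishes along the solutions near $z$. Now
$\delta_Ku_s=0$ and $B^c_{as}\be_c=T_{sa}=\theta_s\be_a$. Proposition
\ref{generic} and (\ref{bullet}) give
\[
0=\delta_Kf=K(\bv,\;\theta_s\bar Z+\chi_s^b\be_b)\qquad\text{for all }K .
\]
Hence $\theta_s\bar Z\in\bar D$, and so $\theta_s=0$. This means that,
near $z$, the functions $B_{is}$ depend only on $x$ and on
$\alpha'=(\alpha_3,\dots,\alpha_k)$.

Choose a $(k-2)$-parameter subfamily of the complete solution, containing
the member through $z$, with parameters $\lambda'$ for which
$\partial\alpha'/\partial\lambda'$ is invertible. Solve for
$\lambda'=c(x,\alpha')$. By (\ref{inv}), differentiation along $\be_i$
gives
\[
\be_i(c)+B_{is}\frac{\partial c}{\partial\alpha_s}=0 .
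\]
Together with $B_{ss'}=0$ and (\ref{bracket}), this says that the $k-2$
components of $c$ are Casimir functions. So (C) holds.
\end{proof}

When $D$ contains no direction of symmetry, the obstruction needs neither
completeness, nor invariance, nor continuity of the solutions.

\begin{theorem}\label{single}
Assume that $r=k\geq3$. For generic $V\in C^\infty(N)$ and every weak
solution $\gamma$ for $L-V$, the class of $\gamma(q)$ in $P$ is a Jacobi
point, and $v\neq0$, for almost every $q$.
\end{theorem}

\begin{proof}
We first show that $v\neq0$ almost everywhere. Let $\alpha^0(x)$ be the
point of the fibre where $v=0$, and put $w(x)=-\be_1(h)(x,\alpha^0(x))$.
Suppose that $v=0$ on a set of positive measure. By (\ref{ae}), the
smooth function $\be_1(V)-w$ vanishes on a set of positive measure. So it
vanishes to infinite order at some point. The equations
\[
\be_1^{\,m}(\be_1(V)-w)=0,\qquad 0\leq m\leq\dim N,
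\]
define a submanifold of $J^\kappa N$ of codimension $\dim N+1$. Hence $V$
belongs to a thin set, which we discard.

Since $r=k$, we now have $\bv\neq0$ almost everywhere. Corollary
\ref{obstruction} and Lemma \ref{division} give
$T_{ab}=\theta_a\be_b-\theta_b\be_a$ almost everywhere along $\gamma$. By
(\ref{jacobi}), (\ref{theta}) and (\ref{split}), it remains to prove that
\begin{equation}\label{goal}
\cyc u_c(R_{ab})=0\quad\text{almost everywhere}.
\end{equation}

Choose a local connection on $\rho$ whose horizontal lift $\sigma$
satisfies $\sigma(\be_a)=e_a$. Almost everywhere, $R_{ab}$ is the value
of the vertical vector field $[e_a,e_b]-\sigma[\be_a,\be_b]$. We now
denote this vector field on $Q$ by $R_{ab}$. For any vertical field $R$,
the invariance of $F_c$ and $v^d$ turns (\ref{prol}) into
\begin{equation}\label{vertical}
Y_V(u_c(R))=u_m(R)\big(F_c^m-h^{dm}u_c(e_d)\big)+v^du_c([e_d,R]).
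\end{equation}
The right-hand side does not involve $V$, and $[e_d,R]$ is again
vertical. By Lemma \ref{propagation} and (\ref{split}), the function
\[
f=\Big(\cyc Y_V(u_c(R_{ab}))\Big)+\Psi^\bullet_{abc}
\]
vanishes almost everywhere along $\gamma$. So Proposition \ref{generic}
applies to it. The operator $\delta_K$ does not change $u_m$ on vertical
vectors. Putting $w_{ab}=h^{dm}u_m(R_{ab})\be_d\in\bar D$, we deduce from
(\ref{vertical}) and (\ref{bullet}) that, almost everywhere,
\begin{equation}\label{second}
\cyc K(w_{ab},\be_c)=K(\bv,\Psi^m_{abc}\be_m)\qquad\text{for all }K .
\end{equation}

Let $\langle\,,\rangle$ be the scalar product on $\bar D_x$ whose matrix
in the basis $\be_a$ is the inverse of $(h^{ab})$. Then
$\langle w_{ab},\be_c\rangle=u_c(R_{ab})$.

The equations $e_a(\cE)=0$ imply $[e_a,e_b](\cE)=0$. So the absolutely
continuous part of $d\cE$ annihilates $D$ and $[e_a,e_b]$, and therefore
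$R_{ab}$, almost everywhere. Since $h_V$ is invariant, this reads
$v^cu_c(R_{ab})=0$, that is, $\langle w_{ab},\bv\rangle=0$.

Finally, take in (\ref{second}) a form $K$ such that
\[
K(y,y')=\langle y,y'\rangle-
\frac{\langle\bv,y\rangle\langle\bv,y'\rangle}{\langle\bv,\bv\rangle},
\qquad y,y'\in\bar D_x .
\]
The right-hand side of (\ref{second}) vanishes, and the left-hand side is
$\cyc u_c(R_{ab})$. This proves (\ref{goal}).
\end{proof}

\begin{corollary}\label{nosym}
Let $G$ be trivial and let $U\subset Q$ be open. The following are
equivalent:
\begin{enumerate}
\item[(i)] $k\leq2$, or $D$ is integrable on $U$;
\item[(ii)] for every $V\in C^\infty(Q)$, each state over $U$ with
nonzero velocity lies in the domain of a complete solution;
\item[(iii)] for a set of potentials which is not thin, the open sets
carrying a weak solution cover a dense subset of $U$.
\end{enumerate}
If $k\geq3$ and $D$ is integrable on no nonempty open set, then for
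generic $V$ there is no weak solution at all.
\end{corollary}

\begin{proof}
If $D$ is integrable, then $W_{ab}=0$, and $J_{abc}=0$ by the Jacobi
identity for vector fields. So (i) implies (ii) by Theorem \ref{main}.
Next, (ii) implies (iii) because $C^\infty(Q)$ is not thin. Finally, let
$k\geq3$ and let $V$ be generic. Theorem \ref{single} gives
$[e_a,e_b]\in D$ almost everywhere, hence everywhere, on any open set
carrying a weak solution. This proves the remaining assertions.
\end{proof}

For one fixed potential, condition (J) is still detected if we prescribe
the first derivatives of the solution.

\begin{theorem}\label{fixed}
Let $L$ be mechanical and $r\geq3$. Fix any $V\in C^\infty(N)$ and an
open set $O\subset P$ on which $\bv\neq0$. The following are equivalent:
\begin{enumerate}
\item[(i)] there are admissible jets at every point of $O$, and each of
them is the jet of an invariant $C^1$ solution;
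\item[(ii)] every point of $O$ is a Jacobi point.
\end{enumerate}
\end{theorem}

\begin{proof}
($\Longleftarrow$) This was shown in the proof of Theorem \ref{main}.

($\Longrightarrow$) The existence of admissible jets gives $B_{ss'}=0$.
By Lemma \ref{bianchi} and continuity, $\Theta_{abc}$ vanishes on all of
them. If $(u_a)$ is admissible and $\xi(\bv)=0$, then
$(u_a+\xi(\be_a)\xi)$ is also admissible. Subtracting, we get
$\cyc\xi(T_{ab})\xi(\be_c)=0$.

Here $T$ does not depend on $\alpha$. As the point moves in a fibre of
$O$, the vector $\bv$ fills an open subset of $\bar D_x$. So the
covectors $\xi$ in question fill a set with nonempty interior, and the
quadratic identity holds for all $\xi$. This is (\ref{first}). Lemma
\ref{division} and (\ref{split}) now give (\ref{jacobi}).
\end{proof}

\begin{remark}
The restrictions in Theorem \ref{main}(ii) are needed.

First, ``generic'' cannot be replaced by ``every''. The product of two
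non-integrable systems of rank two has $k=4$. It has complete solutions
whenever the potential is a sum of potentials on the factors.

Second, invariance cannot be dropped when $r<k$. Take the product of a
particle in $\R^3$ with a \v{C}aplygin sleigh whose centre of mass is
ahead of the contact point, and let $G=SE(2)$. Then $r=3$, $k=5$, and
$B_{45}$ is a nonzero multiple of the angular velocity of the sleigh. So
$P_0$ is empty. Nevertheless, for every $V\in C^\infty(\R^3)$, sums of
solutions of the two factors give complete families of non-invariant
solutions.

We do not know whether Theorem \ref{single} holds for solutions which are
merely bounded and measurable.
\end{remark}

\begin{example}[A solvable system without invariant volume]
Let $Q=\R^{2r+1}$, with coordinates $(x^i,y,z^i)$ and constraints
$\dot z^i=y\,\dot x^i$. Thus $k=r+1$, and we take
$e_i=\partial_{x^i}+y\,\partial_{z^i}$ and $e_k=\partial_y$. Let $L$ be
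the kinetic energy of the metric for which the vector fields $e_i$, $e_k$
and $e_i+\partial_{z^i}$ are orthonormal. The group $\R\times\R^r$ acts
by $(x,y,z)\mapsto(x,y+b,z+c+bx)$, and $N=\R^r$.

We find $B_{ij}=0$ and $B_{ik}=\alpha_i$. So (\ref{jacobi}) holds
everywhere, with $\theta_k=1$ and $\theta_i=0$. For invariant solutions,
with $w=\alpha_k$, the equation (\ref{local}) becomes
\[
\alpha_i=\frac{\partial w}{\partial x^i},\qquad
\frac12|\nabla w|^2+\frac12w^2+V(x)=\text{constant}.
\]
The reduced dynamics has divergence $-r\alpha_k$. If $V$ has a critical
point, there are equilibria at which this divergence is not zero, and so
there is no smooth invariant volume. Thus Theorem \ref{main}(i) reaches
beyond \v{C}aplygin Hamiltonization, which always produces such a volume.
\end{example}

\subsection{An application to \v{C}aplygin systems}

We return to the setting of Section \ref{chapsec}. That (i) below yields
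solutions is the result of \cite{OFBZ}; the new point is the converse.

\begin{theorem}\label{chap}
Consider a mechanical \v{C}aplygin system with $k\geq3$, and let
$O\subset N$ be open. The following are equivalent:
\begin{enumerate}
\item[(i)] the system is locally $\phi$-simple on $O$;
\item[(ii)] for every $V\in C^\infty(N)$, each state over $O$ with
nonzero velocity lies in the domain of a complete solution;
\item[(iii)] for a set of $V\in C^\infty(N)$ which is not thin, the open
sets carrying a weak solution, invariant or not, have projections which
cover a dense subset of $O$.
\end{enumerate}
More precisely, for generic $V$ the system is locally $\phi$-simple on
$\rho(U)$ whenever there is a weak solution on $U$.
\end{theorem}

\begin{proof}
By (\ref{psichap}) and Theorem \ref{main}, (i) implies (ii). Clearly (ii)
implies (iii). Local $\phi$-simplicity is expressed by the closed
conditions $T_{ab}=\theta_a\be_b-\theta_b\be_a$ and $d\theta=0$. So it
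suffices to prove the last assertion.

By Theorem \ref{single} and continuity, the first of these conditions
holds on $\rho(U)$. The same theorem gives $\Psi_{abc}=0$ and $\bv\neq0$
almost everywhere along the solution. By Lemma \ref{propagation}, also
$\Psi^\bullet_{abc}=0$ almost everywhere. Proposition \ref{generic} and
(\ref{bullet}) then give $K(\bv,\Psi^m_{abc}\be_m)=0$ for all $K$. Hence
$\Psi^m_{abc}=0$ almost everywhere. By (\ref{psichap}),
$d\theta\wedge dx^m=0$ on $\rho(U)$ for every $m$. Since $k\geq3$, we
conclude that $d\theta=0$.
\end{proof}

\begin{example}[The rolling ball revisited]
In Example \ref{ball}, condition (\ref{first}) fails everywhere, so there
are no Jacobi points. By Theorem \ref{single}, for a generic potential
depending on the attitude of the ball, the nonholonomic Hamilton-Jacobi
equation has no weak solution on any open subset of $SO(3)\times\R^2$.
This holds even for the homogeneous ball. By Lemma \ref{thin}, the
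potential may be taken to be an arbitrarily small polynomial in the
entries of the attitude matrix.

We may also take $G=SE(2)$. Then $N=S^2$, and the potential depends only
on the direction of $\mathbf n$ in the body. The covectors on $N$ are
exactly those with $\xi\perp\mathbf n$, so (\ref{first}) still fails
everywhere. By Corollary \ref{obstruction}, for a generic potential of
this kind every weak solution has $\bv=0$ almost everywhere. Such a
solution can only describe a ball spinning in place about $\mathbf n$.
\end{example}

\end{document}
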